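\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Af}{\mathrm{Af}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\pw}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\introthmref}{thm:discrete}
\newtheorem*{introthm}{Theorem \ref{\introthmref}}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Affinely Nilpotent Sets and Rational Acyclicity}
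\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a compact Lie group $G$, possibly disconnected or finite, is nilpotent of class less than $q$ if and only if the space $E(q,G)$ of Adem, Cohen and Torres-Giese is rationally acyclic. In particular, the rational homology of $E_{\mathrm{com}}G=E(2,G)$ decides whether $G$ is abelian. For finitely generated linear or solvable groups we prove the same statement with contractibility in place of rational acyclicity. We also show that for each $q\ge 3$ there are finite groups of class $q$ for which $E(q,G)$ is as highly connected as one wishes, and a countable group of class $q$ for which it is contractible. Along the way we answer three questions of Gritschacher and Villarreal.
\end{abstract}

\section{Introduction}

Let $G$ be a topological group with lower central series $G=\Gamma^1G\supseteq\Gamma^2G\supseteq\cdots$, and let $q\ge 2$. Adem, Cohen and Torres-Giese \cite{ACT} assembled the tuples that generate a subgroup $A$ with $\Gamma^qA=1$ into a subspace $B(q,G)$ of $BG$. The homotopy fiber of its inclusion is called $E(q,G)$, or $E_{\mathrm{com}}G$ when $q=2$. If $\Gamma^qG=1$, that is, if $G$ is nilpotent of class less than $q$, then $E(q,G)=EG$. We are interested in how much one needs to know about $E(q,G)$ to conclude that $\Gamma^qG=1$.

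For $q=2$, Antol\'in-Camarena and Villarreal \cite{AV} used a commutator map $\mathfrak{c}\colon E(2,G)\to B[G,G]$ to show that contractibility is enough when $G$ is a compact connected Lie group, and that simple connectivity is enough when $G$ is discrete (for the latter see also Okay \cite{Okay1}). With Gritschacher they went on to prove that any compact Lie group with $\pi_i(E(2,G))=0$ for $i=1,2,4$ is abelian \cite{AGV}. These obstructions can be torsion, so this does not give a rational criterion. Adem and G\'omez \cite[Corollary 7.5]{AG} did obtain one, for connected groups and a smaller variant of $E(2,G)$.

For $q\ge 3$ the commutator map is not available and less was known. The Euler characteristic computations of Torres-Giese \cite{TG} take care of finite groups already known to be nilpotent. Gritschacher and Villarreal \cite{GV} showed that simple connectivity is no longer enough, and that $2$-connectivity of $E(3,G)$ is enough when $\Gamma^4G=1$ and $\Gamma^3G$ has exponent dividing $3$. They left three questions \cite[Questions 1.2--1.4]{GV}, which in our indexing read as follows.
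\begin{enumerate}
\item[(Q1)] If $G$ is a $3$-group of class at most $3$ and $E(3,G)$ is simply connected, must $G$ satisfy the $2$-Engel law $[x,y,y]=1$?
\item[(Q2)] If $G$ has class at most $q$ and $E(q,G)$ is $(q-1)$-connected, must $G$ have class less than $q$?
\item[(Q3)] If $G$ is finite and $E(q,G)$ is contractible, must $G$ be nilpotent?
\end{enumerate}

Our first two results hold for all $q\ge2$. Either of them gives a positive answer to (Q3), with a weaker hypothesis and a stronger conclusion. The second is the main theorem of the paper.

\renewcommand{\introthmref}{thm:discrete}
\begin{introthm}
Let $G$ be a finitely generated discrete group which is solvable or linear over a field. Then $E(q,G)$ is contractible if and only if $\Gamma^qG=1$. If $G$ is moreover finite or nilpotent, these conditions hold as soon as $E(q,G)$ is rationally acyclic.
\end{introthm}

\renewcommand{\introthmref}{thm:lie}
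\begin{introthm}
Let $G$ be a compact Lie group. Then $E(q,G)$ is rationally acyclic if and only if $\Gamma^qG=1$. In particular, $E_{\mathrm{com}}G$ is rationally acyclic if and only if $G$ is abelian.
\end{introthm}

Our substitute for the commutator map is a \emph{power map} $\pw\colon E(q,G)\to BG_0$, where $G_0$ is the identity component. It detects a rational homology class in degree $2$ or $4$ unless $G_0$ is central. When $G_0$ is central, $E(q,G)$ has the homotopy type of a finite simplicial complex, to which we apply the fixed point method of Shareshian and Woodroofe \cite{SW,GSW}.

The last section shows that, unlike for $q=2$, no fixed range of homotopy groups can give a criterion when $q\ge3$, and that Theorem \ref{thm:discrete} does not extend to all discrete groups. In particular, the answer to (Q2) is negative for every $q\ge 3$.

\renewcommand{\introthmref}{thm:examples}
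\begin{introthm}
Let $q\ge3$, let $p$ be a prime not dividing $q$, and let $G_d$ be the central product of $d\le\infty$ copies of the unitriangular group $U_{q+1}(\F_p)$, a group of class exactly $q$. For every $n$, the space $E(q,G_d)$ is $n$-connected when $d$ is large enough, and $E(q,G_\infty)$ is contractible.
\end{introthm}

A variant of the construction gives a negative answer to (Q1).

\renewcommand{\introthmref}{thm:engel}
\begin{introthm}
There is a finite $3$-group $H$ of class $3$ which is not $2$-Engel and for which $E(3,H)$ is simply connected.
\end{introthm}

\section{The complex of affinely nilpotent sets}

We begin by fixing notation. Throughout $q\ge 2$, commutators are $[x,y]=x^{-1}y^{-1}xy$, and longer commutators are left-normed. Spaces are compactly generated. We write $\cN_q(G)$ for the collection of all subgroups $A\le G$ with $\Gamma^qA=1$.

Let $E_\bullet G$ be the simplicial space with $E_kG=G^{k+1}$, whose faces delete a coordinate and whose degeneracies repeat one. The space $E(q,G)$ is the realization of the simplicial subspace
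\[E_k(q,G)=\{(g_0,\ldots,g_k):\langle g_0^{-1}g_1,\ldots,g_{k-1}^{-1}g_k\rangle\in\cN_q(G)\}.\]
Equivalently, the $g_i$ are required to lie in one left coset of a member of $\cN_q(G)$. Similarly, $B(q,G)$ is the realization of the subspace of the nerve of $G$ formed by the tuples that generate a member of $\cN_q(G)$. Taking consecutive quotients gives a principal $G$-bundle $E(q,G)\to B(q,G)$, which is the restriction of $EG\to BG$ \cite{ACT}.

\subsection{A simplicial complex model}

By a \emph{family} we mean a non-empty collection of subgroups closed under conjugation and under passing to subgroups.

\begin{definition}
For a family $\cF$ in a discrete group $Q$, let $\Af(Q,\cF)$ be the simplicial complex with vertex set $Q$ whose simplices are the finite non-empty subsets of the cosets $xA$ with $x\in Q$ and $A\in\cF$.
\end{definition}

These complexes go back to Abels and Holz \cite{AH}. The family of abelian subgroups gives the complex of affinely commutative sets of \cite{AV}. For a simplicial complex $K$, let $\Sing(K)$ be the simplicial set of ordered tuples of vertices whose underlying set is a simplex. We use the equivalence $|\Sing(K)|\simeq|K|$, proved in \cite[\S2.2]{AV}. A poset version of the next lemma appears in \cite[\S3]{GV}.

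\begin{lemma}\label{lem:quotient}
Let $G$ be a Lie group or a discrete group, $\rho\colon G\to Q$ a continuous homomorphism onto a discrete group, and $\cF$ a family in $Q$. Suppose that for all subgroups $A\le G$,
\[A\in\cN_q(G)\iff\rho(A)\in\cF.\]
Then $E(q,G)\simeq|\Af(Q,\cF)|$. If $G$ is discrete and the condition is only assumed for $2$-generator subgroups, the two spaces still have isomorphic fundamental groups.
\end{lemma}

\begin{proof}
Let $N=\ker\rho$. A choice of coset representatives gives a homeomorphism $G\cong N\times Q$ over $Q$, and hence $E_\bullet G\cong E_\bullet N\times E_\bullet Q$. By hypothesis, this identifies $E_\bullet(q,G)$ with $E_\bullet N\times\Sing(\Af(Q,\cF))$, and $EN$ is contractible. Under the weaker hypothesis the identification holds in degrees at most $2$, and these determine $\pi_1$.
\end{proof}

In particular $E(q,G)\simeq|\Af(G,\cN_q(G))|$ for discrete $G$.

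\begin{lemma}\label{lem:pi1}
Let $\cF$ be a family of nilpotent subgroups of a discrete group $Q$ that includes all cyclic subgroups. If $\Af(Q,\cF)$ is simply connected, then every finite quotient of $Q$ is nilpotent.
\end{lemma}

\begin{proof}
Let $x\mapsto\bar x$ be a homomorphism onto a finite group $\bar Q$, let $p$ be a prime, and write $\bar x_p$ for the $p$-part of $\bar x$. Any two vertices of $\Af(Q,\cF)$ span a simplex. Label the oriented edge $(x,y)$ by $c(x,y)=(\bar x^{-1}\bar y)_p$. Taking $p$-parts is a homomorphism on a finite nilpotent group, so $c(x,y)c(y,z)=c(x,z)$ whenever $\{x,y,z\}$ is a simplex. The product of the labels along an edge loop therefore depends only on its homotopy class, and is always trivial. The loop through $1,x,xy$ gives $\bar x_p\bar y_p=(\bar x\bar y)_p$. Thus the $p$-elements of $\bar Q$ form a subgroup for each $p$, and $\bar Q$ is nilpotent.
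\end{proof}

\subsection{The case of finite groups}

The idea of letting a $p$-group act on one side and a cyclic group on the other is taken from the work of Shareshian and Woodroofe \cite{SW} on the poset of all proper cosets. Its rational form, which we reprove in the first paragraph below, is \cite[Lemma 5.3]{GSW}. Unlike those papers, we do not need the classification of finite simple groups.

\begin{proposition}\label{prop:finite}
Let $\cF$ be a family of nilpotent subgroups of a finite group $Q$. If $\Af(Q,\cF)$ is rationally acyclic, then $Q$ is nilpotent and all its Sylow subgroups belong to $\cF$.
\end{proposition}

\begin{proof}
Since $\cF$ is closed under conjugation, $Q\times Q$ acts simplicially on $\Af(Q,\cF)$ by $(g,h)\cdot x=gxh^{-1}$. Let $X$ be the barycentric subdivision, in which a simplex is invariant only if it is fixed pointwise. Take a Sylow $p$-subgroup $P$ and any $h\in Q$. By the Hopf trace formula, the Euler characteristic of $X^{(1,h)}$ is the Lefschetz number of $(1,h)$, which is $1$. The group $P\times 1$ acts on this subcomplex, and each non-trivial orbit of simplices has size divisible by $p$. Hence
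\[\chi\bigl(X^{P\times\langle h\rangle}\bigr)\equiv1\pmod p,\]
and some simplex $S$ of $\Af(Q,\cF)$ is invariant under $P\times\langle h\rangle$.

Pick $x\in S$ and $A\in\cF$ with $S\subseteq xA$. From $Px\langle h\rangle\subseteq xA$ we get $x^{-1}Px\le A$ and $h\in A$. In particular $P\in\cF$. Moreover $x^{-1}Px$ is a Sylow subgroup of the nilpotent group $A$, so $h$ normalizes it. As $h$ was arbitrary, the conjugates of $N_Q(P)$ cover $Q$. A finite group is never the union of the conjugates of a proper subgroup, so $P$ is normal. This holds for all $p$, so $Q$ is nilpotent.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $G$ be a Lie group or a discrete group. Suppose it has an open normal subgroup $N$ of finite index such that $AN\in\cN_q(G)$ for all $A\in\cN_q(G)$. If $E(q,G)$ is rationally acyclic, then $\Gamma^qG=1$.
\end{corollary}

\begin{proof}
Let $Q=G/N$, and let $\cF$ consist of the subgroups of $Q$ whose preimage is in $\cN_q(G)$. Lemma \ref{lem:quotient} and Proposition \ref{prop:finite} apply. They show that for each prime $p$, the preimage $G_{(p)}$ of a Sylow $p$-subgroup of $Q$ is normal and has class less than $q$. The group $G$ is the product of finitely many of these, so it is nilpotent by Fitting's theorem.

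Suppose its class $c$ is at least $q$. The commutator $[x_1,\ldots,x_c]$ is central and is a homomorphism in each variable. With $n_p=[G:G_{(p)}]$ we get
\[[x_1,\ldots,x_c]^{n_p^c}=[x_1^{n_p},\ldots,x_c^{n_p}]\in\Gamma^cG_{(p)}=1.\]
So $[x_1,\ldots,x_c]$ has finite order prime to every $p$. This means $\Gamma^cG=1$, a contradiction.
\end{proof}

\subsection{The case of finitely generated groups}

\begin{proposition}\label{prop:nilpotent}
Let $G$ be a finitely generated nilpotent group. If $E(q,G)$ is rationally acyclic, then $\Gamma^qG=1$.
\end{proposition}

\begin{proof}
Suppose first that $\Gamma^qG$ is finite. Since $G$ is residually finite, it has a normal subgroup $N$ of finite index with $N\cap\Gamma^qG=1$. For $A\in\cN_q(G)$ we have $\Gamma^q(AN)\subseteq N\cap\Gamma^qG=1$, so Corollary \ref{cor:finite} applies.

Now suppose that $\Gamma^qG$ is infinite. Let $G\to\exp\fg$ be the rational Mal'cev completion of $G$ modulo its finite torsion subgroup (see \cite[Chapter 6]{Segal}), and put $\delta=\dim\fg$. The Lie algebra $\fg$ has class at least $q$. For a subalgebra $\fa$, the preimage $G_\fa\le G$ of $\exp\fa$ is, modulo a finite normal subgroup, the fundamental group of a closed orientable nilmanifold of dimension $\dim\fa$. Thus $H_i(BG_\fa;\Q)=0$ for $i>\dim\fa$, and $H_\delta(BG;\Q)\cong\Q$.

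Every $A\in\cN_q(G)$ lies in some $G_\fa$ with $\fa$ of class less than $q$, and such an $\fa$ is proper. Hence
\[B(q,G)\subseteq Y:=\bigcup_{\fa\subsetneq\fg}BG_\fa\subseteq BG.\]
For each simplex of $Y$ there is a least $\fa$ such that $BG_\fa$ contains it, so $\hocolim_{\fa\subsetneq\fg}BG_\fa\to Y$ is a weak equivalence. The spectral sequence of the homotopy colimit begins with
\[E^1_{j,i}=\bigoplus_{\fa_0\subsetneq\cdots\subsetneq\fa_j\subsetneq\fg}H_i(BG_{\fa_0};\Q),\]
and a summand can be non-zero only if $i+j\le\dim\fa_0+j\le\dim\fa_j<\delta$. So $H_\delta(Y;\Q)=0$, and $B(q,G)\to BG$ is not surjective on $H_\delta(-;\Q)$. By the Serre spectral sequence, its homotopy fiber $E(q,G)$ is not rationally acyclic.
\end{proof}

To pass from nilpotent groups to the general case we use the following known result.

\begin{theorem*}[Platonov, Robinson, Wehrfritz]
A finitely generated group which is solvable or linear over a field, and whose finite quotients are all nilpotent, is nilpotent.
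\end{theorem*}

The solvable case is \cite[15.5.3]{Robinson}. The linear case reduces to it by two classical theorems, both found in \cite{Wehrfritz}. By Mal'cev, a finitely generated linear group of degree $n$ is residually a linear group of degree $n$ over a finite field. By Zassenhaus, the derived length of a solvable linear group is bounded in terms of its degree.

\begin{theorem}\label{thm:discrete}
Let $G$ be a finitely generated discrete group which is solvable or linear over a field. Then $E(q,G)$ is contractible if and only if $\Gamma^qG=1$. If $G$ is moreover finite or nilpotent, these conditions hold as soon as $E(q,G)$ is rationally acyclic.
\end{theorem}

\begin{proof}
If $\Gamma^qG=1$ then $E(q,G)=EG$. The last assertion is Corollary \ref{cor:finite} with $N=1$ for finite groups, and Proposition \ref{prop:nilpotent} for nilpotent ones. Finally, if $E(q,G)$ is contractible, Lemma \ref{lem:pi1} and the theorem just quoted show that $G$ is nilpotent, so Proposition \ref{prop:nilpotent} applies again.
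\end{proof}

\section{The power map $\pw\colon E(q,G)\to BG_0$}

In this section $G$ is a compact Lie group, with a fixed embedding $G\subseteq U(n)$. For any integer $m$, taking $m$-th powers in each coordinate gives a well-known self-map $\phi^m$ of $B(2,G)$. It was observed in \cite[\S3]{AGV} that the commutator map can be expressed through $\phi^{-1}$. Inversion is not a homomorphism on non-abelian subgroups, but sufficiently divisible powers are homomorphisms on all the subgroups that concern us.

\begin{lemma}\label{lem:power}
There is an integer $m\ge2$ such that $x^m\in G_0$ for all $x\in G$, and $(xy)^m=x^my^m$ whenever $\langle x,y\rangle\in\cN_q(G)$.
\end{lemma}

\begin{proof}
Let $A=\langle x,y\rangle\in\cN_q(G)$ have upper central series $1=Z_0\le Z_1\le\cdots\le Z_{q-1}=A$, and put $e=n!$. We claim that $Z_{i+1}/Z_i$ has exponent dividing $e$ for $i\ge1$.

If $z\in Z_2$ and $a\in A$, then $[z,a]$ is central, so it acts by a scalar on each irreducible $A$-summand of $\mathbb{C}^n$. Being a commutator, it has determinant $1$ on that summand. Hence $[z^e,a]=[z,a]^e=1$, and $z^e\in Z_1$. If $i\ge 2$ and $z\in Z_{i+1}$, induction gives $[z^e,a]\equiv[z,a]^e\equiv1$ modulo $Z_{i-1}$, so $z^e\in Z_i$. This proves the claim.

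Consequently $A/Z_1$ is a quotient of the universal $2$-generator group of class less than $q$ and exponent dividing $e^{q-2}$. That group is finite, since it is a finitely generated nilpotent torsion group, and its order $m_0$ does not depend on $A$. The transfer $A\to Z_1$ is the map $a\mapsto a^{[A:Z_1]}$ \cite[10.1.3]{Robinson}, so $a\mapsto a^m$ is a homomorphism on $A$ for each multiple $m$ of $m_0$. Any common multiple $m\ge 2$ of $m_0$ and $|G/G_0|$ will do.
\end{proof}

Fix such an $m$. The lemma says exactly that the maps
\[E_k(q,G)\to G_0^k,\qquad(g_0,\ldots,g_k)\mapsto\bigl((g_0^{-1}g_1)^m,\ldots,(g_{k-1}^{-1}g_k)^m\bigr)\]
form a simplicial map to the nerve of $G_0$. We call its realization $\pw\colon E(q,G)\to BG_0$ the \emph{power map}.

\subsection{The case where $G_0$ is not abelian}

As in \cite{AGV}, we reduce this case to $SU(2)$.

\begin{proposition}\label{prop:degree4}
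If $G_0$ is not abelian, there is a map $S^4\to E(q,G)$ whose composite with $\pw$ is non-zero on $H_4(-;\Q)$.
\end{proposition}

\begin{proof}
All coefficients are rational. Choose a non-trivial continuous homomorphism $\alpha\colon SU(2)\to G_0$. The resulting representation in $U(n)$ has weights $w_1,\ldots,w_n$ which sum to zero and are not all zero. Its second Chern class is $\frac12\sum w_i^2$ times the generator $c_2\in H^4(BSU(2))$, so $B\alpha$ is injective on $H_4$. Writing $\iota\colon B(2,SU(2))\to BSU(2)$ for the inclusion, we have a commutative diagram
\[
\xymatrix{
E(2,SU(2))\ar[r]^{\mathrm{pr}}\ar[d]&B(2,SU(2))\ar[r]^-{\iota\phi^m}&BSU(2)\ar[d]^{B\alpha}\\
E(q,G)\ar[rr]^{\pw}&&BG_0.
}
\]
By \cite[Theorem 1.4]{lowdim}, $E(2,SU(2))\simeq S^4\vee\Sigma^4\mathbb{RP}^2$, so its $H_4$ is generated by a sphere. It therefore suffices to show that $\mathrm{pr}^*(\phi^m)^*\iota^*c_2\neq0$.

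The map $\mathrm{pr}$ is an oriented $S^3$-bundle with Euler class $\iota^*c_2$. By the Gysin sequence, this class spans the kernel of $\mathrm{pr}^*$ in degree $4$. We must thus rule out an equation
\[(\phi^m)^*\iota^*c_2=\lambda\,\iota^*c_2,\qquad\lambda\in\Q.\]
The map $\phi^m$ preserves two subspaces of $B(2,SU(2))$ on which $\iota^*c_2$ is non-zero. One is the classifying space $BS^1$ of a maximal torus, where $\phi^m$ acts on $H^4$ by $m^2$. The other is the simplicial $1$-skeleton $\Sigma SU(2)=S^4$, where $\phi^m$ is the suspension of the $m$-th power map and has degree $m$. The equation would give $m^2=\lambda=m$, which is impossible for $m\ge2$.
\end{proof}

\subsection{The case where $G_0$ is a torus}

\begin{proposition}\label{prop:degree2}
If $G_0=T$ is a torus which is not central in $G$, there is a map $S^2\to E(q,G)$ whose composite with $\pw$ is non-zero on $H_2(-;\Q)$.
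\end{proposition}

\begin{proof}
Choose $g\in G$ so that $\gamma(t)=g^{-1}tg$ is a non-trivial automorphism of $T$. Then there is a homomorphism $\lambda\colon S^1\to T$ whose class $[\lambda]\in H_1(T;\Q)$ is not fixed by $\gamma_*$. Every pair of elements of $G$ is a $1$-simplex of $E_\bullet(q,G)$. We can therefore map the join $S^2=\{1,g\}*S^1$ to $E(q,G)$ by sending the segment from $a\in\{1,g\}$ to $z\in S^1$ along the $1$-simplex $(a,\lambda(z))$.

The composite with $\pw$ collapses the equator. It maps the hemisphere with pole $a$ into $\Sigma T\subseteq BT$ by the suspension of the loop $z\mapsto(a^{-1}\lambda(z))^m$. For $t\in T$ we have
\[(g^{-1}t)^m=\gamma(t)\gamma^2(t)\cdots\gamma^m(t)\,g^{-m},\]
with $g^{-m}\in T$. Hence the image of the fundamental class in $H_2(BT;\Q)\cong H_1(T;\Q)$ is, up to sign,
\[m[\lambda]-\sum_{k=1}^m\gamma_*^k[\lambda].\]
Since $\gamma^m$ is the identity, the sum is fixed by $\gamma_*$. The class $m[\lambda]$ is not, so the difference is non-zero.
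\end{proof}

\subsection{Arbitrary compact Lie groups}

\begin{theorem}\label{thm:lie}
Let $G$ be a compact Lie group. Then $E(q,G)$ is rationally acyclic if and only if $\Gamma^qG=1$. In particular, $E_{\mathrm{com}}G$ is rationally acyclic if and only if $G$ is abelian.
\end{theorem}

\begin{proof}
If $\Gamma^qG=1$, then $E(q,G)=EG$ is contractible. Conversely, if $E(q,G)$ is rationally acyclic, Propositions \ref{prop:degree4} and \ref{prop:degree2} force $G_0$ to be central. Then $\Gamma^q(AG_0)=\Gamma^qA$ for every subgroup $A$, and Corollary \ref{cor:finite} with $N=G_0$ gives $\Gamma^qG=1$.
\end{proof}

The three homotopy groups used in \cite{AGV} still detect nilpotency for every $q$, although by Theorem \ref{thm:examples} they do not force the class to be less than $q$.

\begin{corollary}
Let $G$ be a compact Lie group. If $\pi_i(E(q,G))$ is trivial for $i=1,2,4$, then $G$ is nilpotent.
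\end{corollary}

\begin{proof}
By Propositions \ref{prop:degree4} and \ref{prop:degree2}, $G_0$ is central. Lemma \ref{lem:quotient} gives $E(q,G)\simeq|\Af(G/G_0,\cF)|$, where $\cF$ consists of the subgroups with preimage in $\cN_q(G)$. Cyclic subgroups belong to $\cF$ because their preimages are abelian. So $G/G_0$ is nilpotent by Lemma \ref{lem:pi1}, and so is its central extension $G$.
\end{proof}

\section{The connectivity of $E(q,G)$ for some $p$-groups $G$}

Let $R$ be a quotient ring of $\Z$, and let $U_{q+1}(R)$ be the group of upper unitriangular matrices of size $q+1$. The matrices that differ from the identity only in the top right corner form a central subgroup, which we identify with $R$. For $1\le d\le\infty$, let $G_d=G_d(q,R)$ be the quotient of the restricted direct product of $d$ copies of $U_{q+1}(R)$ obtained by identifying all these central subgroups. For $q=2$, $R=\F_p$ and $2\le d<\infty$ these are extraspecial groups, and Okay \cite{Okay2} showed that the universal cover of $E(2,G_d)$ is a wedge of $d$-spheres. We will see that for $q\ge 3$ one can have high connectivity without passing to a cover.

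\subsection{Isotropic subspaces}

Reading off the superdiagonals gives a surjective homomorphism $g\mapsto\bar g$ from $G_d$ to $V_d=\bigoplus_{j}R^q$, with one summand for each factor. Let $\ell_{j,1},\ldots,\ell_{j,q}$ be the coordinates of the $j$-th summand, and define
\[f=\sum_j\ell_{j,1}\otimes\cdots\otimes\ell_{j,q}\colon V_d^{\otimes q}\to R.\]
The symmetric group $S_q$ acts on $q$-th tensor powers. Let $\tau_k$ be the $k$-cycle that moves the $k$-th factor to the front, and let
\[\theta=(1-\tau_q)\cdots(1-\tau_3)(1-\tau_2)\in\Z[S_q].\]
This operator sends $x_1\otimes\cdots\otimes x_q$ to the left-normed Lie bracket of the $x_i$ in the tensor algebra. The Dynkin--Specht--Wever theorem says that $\theta^2=q\theta$ \cite[Theorem 1.4]{Reutenauer}.

\begin{lemma}\label{lem:commutator}
For $g_1,\ldots,g_q\in G_d$ we have $[g_1,\ldots,g_q]=f(\theta(\bar g_1\otimes\cdots\otimes\bar g_q))\in R$. If $R\neq0$, then $G_d$ has class exactly $q$.
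\end{lemma}

\begin{proof}
It is enough to check the formula in one factor. Let $J$ be the algebra of strictly upper triangular matrices. For $X\in J^a$ and $Y\in J$ we have $[1+X,1+Y]\equiv1+XY-YX$ modulo $J^{a+2}$. As $J^{q+1}=0$, the commutator $[1+X_1,\ldots,1+X_q]$ equals $1$ plus the left-normed Lie bracket of the $X_i$. The corner entry of a product $X_1\cdots X_q$ is $\prod_a(X_a)_{a,a+1}$ and its other entries vanish, which gives the formula. Hence $\Gamma^qG_d$ is central. It is non-trivial because the right hand side equals $1$ on the standard basis of one summand of $V_d$.
\end{proof}

Unless otherwise stated, we now take $R=\F_p$. It will be convenient to allow operators other than $\theta$.

\begin{definition}
Let $\omega\in\F_p[S_q]$, and write $L_\omega(W)=\omega(W^{\otimes q})$ for a vector space $W$. A subspace $W\subseteq V_d$ is \emph{$\omega$-isotropic} if $f$ vanishes on $L_\omega(W)$. We write $K_d(\omega)$ for the complex $\Af(V_d,\cF)$, where $\cF$ is the family of $\omega$-isotropic subspaces.
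\end{definition}

By Lemma \ref{lem:commutator}, a subgroup of $G_d$ belongs to $\cN_q(G_d)$ if and only if its image in $V_d$ is $\theta$-isotropic. Lemma \ref{lem:quotient} then gives
\begin{equation}\label{eq:model}
E(q,G_d)\simeq|K_d(\theta)|.
\end{equation}

The one property of $f$ that we need is that any form can be realized ``orthogonally'' to a given small subspace. Put $M(N)=p^{qN+1}(2N)^q$.

\begin{lemma}\label{lem:orthogonal}
Let $D$ be a vector space of dimension $N$, and let $v\colon D\to V_d$ and $\eta\colon D^{\otimes q}\to\F_p$ be linear. If $d\ge M(N)$, there is a linear map $\varphi\colon D\to V_d$ such that for all $x_a,y_a\in D$,
\[f\Bigl(\bigotimes_{a=1}^q(vx_a+\varphi y_a)\Bigr)=f\Bigl(\bigotimes_{a=1}^qvx_a\Bigr)+\eta\Bigl(\bigotimes_{a=1}^qy_a\Bigr).\]
\end{lemma}

\begin{proof}
The tuple $(\ell_{j,1}v,\ldots,\ell_{j,q}v)\in(D^*)^q$ takes at most $p^{qN}$ values, so some value $(\alpha_1,\ldots,\alpha_q)$ occurs for at least $p(2N)^q$ indices $j$. Write $\eta$ as a sum of at most $N^q$ terms of the form $\lambda_1\otimes\cdots\otimes\lambda_q$. For each term and each subset $B\subseteq\{1,\ldots,q\}$, reserve $n_B$ of those indices, where $0<n_B<p$ and $n_B\equiv(-1)^{q-|B|}\pmod p$. There are enough indices to do this without using any twice.

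For a reserved index $j$, set $\ell_{j,a}\varphi=\lambda_a$ if $a\in B$, and $\ell_{j,a}\varphi=0$ if $a\notin B$. Set all remaining coordinates of $\varphi$ to zero. The indices reserved for one term then contribute
\[\sum_B(-1)^{q-|B|}\Bigl(\prod_{a\in B}\bigl(\alpha_a(x_a)+\lambda_a(y_a)\bigr)\prod_{a\notin B}\alpha_a(x_a)-\prod_{a}\alpha_a(x_a)\Bigr)=\prod_a\lambda_a(y_a)\]
to the difference $f(\bigotimes(vx_a+\varphi y_a))-f(\bigotimes vx_a)$, and unreserved indices contribute nothing.
\end{proof}

\subsection{Contracting small subcomplexes}

Let $Y$ be a finite simplicial complex with vertex set $I$. Let $D$ be the $\F_p$-vector space with basis $\{e_i:i\in I\}$, let $\varepsilon\colon D\to\F_p$ be the sum of the coordinates, and put $D^0=\ker\varepsilon$. For $\sigma\subseteq I$, let $D_\sigma$ be the span of the $e_i$ with $i\in\sigma$, and put $D^0_\sigma=D_\sigma\cap D^0$.

\begin{definition}
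We say that $Y$ is \emph{$\omega$-split} if there is a linear retraction $r\colon L_\omega(D)\to L_\omega(D^0)$ that sends $L_\omega(D_\sigma)$ into $L_\omega(D^0_\sigma)$ for every simplex $\sigma$ of $Y$.
\end{definition}

Such a retraction lets us move a subcomplex to a position where it can be coned off.

\begin{lemma}\label{lem:cone}
Let $Y$ be an $\omega$-split subcomplex of $K_d(\omega)$ with $N\ge 1$ vertices, and let $d\ge M(N)$. Then $Y$ is null-homotopic inside a full subcomplex of $K_d(\omega)$ with at most $2N+1$ vertices.
\end{lemma}

\begin{proof}
Here $I\subseteq V_d$. Define $v\colon D\to V_d$ by $v(e_i)=i$, and put $f_v=f\circ v^{\otimes q}$. For $\sigma\in Y$, the space $v(D^0_\sigma)$ is spanned by the differences of elements of $\sigma$, so $f_v$ vanishes on $L_\omega(D^0_\sigma)$. Choose a functional $\eta$ on $D^{\otimes q}$ whose restriction to $L_\omega(D)$ is $f_v\circ r-f_v$. Then:
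\begin{enumerate}
\item[(a)] $\eta$ vanishes on $L_\omega(D^0)$;
\item[(b)] $f_v+\eta$ vanishes on $L_\omega(D_\sigma)$ for each $\sigma\in Y$.
\end{enumerate}
Take $\varphi$ as in Lemma \ref{lem:orthogonal}, and define $\Phi\colon D\oplus D\to V_d$ by $\Phi(x,y)=vx+\varphi y$. That lemma says that
\[f\circ\Phi^{\otimes q}=f_v\circ\mathrm{pr}_1^{\otimes q}+\eta\circ\mathrm{pr}_2^{\otimes q}.\]
Tensor powers of linear maps commute with $\omega$. Hence for $\sigma\in Y$ the subspaces
\[W_\sigma=\Phi(D^0_\sigma\oplus D^0)\qquad\text{and}\qquad W'_\sigma=\{\Phi(x,x):x\in D_\sigma\}\]
are $\omega$-isotropic, the first by (a) and the second by (b).

Fix $o\in I$, and put $u(i)=\Phi(e_i,e_i-e_o)$ and $w=\Phi(0,-e_o)$. Since $i=\Phi(e_i,0)$, the set $\sigma\cup u(\sigma)$ lies in a coset of $W_\sigma$. The set $u(\sigma)\cup\{w\}$ lies in $w+W'_\sigma$. Both are therefore simplices of $K_d(\omega)$. So $u$ is a simplicial map which is contiguous both to the inclusion of $Y$ and to the constant map at $w$, inside the full subcomplex on $I\cup u(I)\cup\{w\}$.
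\end{proof}

\begin{proposition}\label{prop:connected}
Suppose that every finite simplicial complex of dimension at most $n$ is $\omega$-split. Then $K_d(\omega)$ is $n$-connected for all sufficiently large $d$, including $d=\infty$.
\end{proposition}

\begin{proof}
Put $N_{-1}=1$ and $N_k=2(k+1)(N_{k-1}+1)+1$, and assume $d\ge M(N_n)$. We extend the inclusion of the $n$-skeleton of $K_d(\omega)$ over the cone on that skeleton, which proves $n$-connectivity. We send the apex to the vertex $0$ and proceed by induction on $k\le n$, arranging that the cone $C\sigma$ on each $k$-simplex $\sigma$ lands in a subcomplex with at most $N_k$ vertices.

The boundary of $C\sigma$ is a $k$-sphere made of $\sigma$ and the cones on its $k+1$ facets, where the cone on the empty face is the apex. By induction it is already mapped into a subcomplex with at most $(k+1)(N_{k-1}+1)$ vertices. Within that subcomplex the map can be deformed into the $k$-skeleton $Y$, which is $\omega$-split. By Lemma \ref{lem:cone}, the sphere is null-homotopic in a full subcomplex with at most $N_k$ vertices. A null-homotopy gives the required extension over $C\sigma$.
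\end{proof}

\subsection{The case $p\nmid q$}

In characteristic zero, the Schur functors of $D^0$ other than the exterior powers are projective as functors of the finite set $I$; see Powell \cite[\S5]{Powell} and the earlier work of Wiltshire-Gordon \cite{WG}. The next lemma is a relative of that fact in characteristic $p$, and we prove it directly.

\begin{lemma}\label{lem:split}
If $q\ge3$ and $p\nmid q$, then every finite simplicial complex is $\theta$-split.
\end{lemma}

\begin{proof}
Call a linear map $D^{\otimes q}\to(D^0)^{\otimes q}$ \emph{local} if it sends $D_\sigma^{\otimes q}$ into $(D^0_\sigma)^{\otimes q}$ for all $\sigma\subseteq I$. Let $\mathcal{J}\subseteq\F_p[S_q]$ be the set of elements whose action on $(D^0)^{\otimes q}$ extends to a local map. Local maps can be added, and composed with permutations on either side, so $\mathcal{J}$ is a two-sided ideal.

Consider the local map
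\[e_{i_1}\otimes\cdots\otimes e_{i_q}\mapsto(e_{i_1}-e_{i_2})\otimes(e_{i_2}-e_{i_1})\otimes(e_{i_3}-e_{i_1})\otimes\cdots\otimes(e_{i_q}-e_{i_1}).\]
Expanding it gives a signed sum of operators $\bigotimes_ae_{i_a}\mapsto\bigotimes_ae_{i_{\beta(a)}}$, for certain self-maps $\beta$ of $\{1,\ldots,q\}$. If $\beta$ misses a value $b$, its operator factors through applying $\varepsilon$ to the $b$-th factor, and so vanishes on $(D^0)^{\otimes q}$. The only bijections that occur are the identity and the transposition $\tau_2$, both with sign $+$. Thus $1+\tau_2\in\mathcal{J}$.

By conjugation, every transposition is congruent to $-1$ modulo $\mathcal{J}$. The $3$-cycle $\tau_3$ is then congruent to $1$. Since $q\ge3$, the element $1-\tau_3$ is a factor of $\theta$, so $\theta\in\mathcal{J}$. Let $\psi$ be a local map extending the action of $\theta$, and let $r$ be the restriction of $q^{-2}\theta\psi$ to $L_\theta(D)$. It sends $L_\theta(D_\sigma)$ into $L_\theta(D^0_\sigma)$ for all $\sigma\subseteq I$. On $L_\theta(D^0)$ it acts as $q^{-2}\theta^2$, which is the identity there because $\theta^2=q\theta$.
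\end{proof}

\begin{theorem}\label{thm:examples}
Let $q\ge3$, let $p$ be a prime not dividing $q$, and let $G_d$ be the central product of $d\le\infty$ copies of the unitriangular group $U_{q+1}(\F_p)$, a group of class exactly $q$. For every $n$, the space $E(q,G_d)$ is $n$-connected when $d$ is large enough, and $E(q,G_\infty)$ is contractible.
\end{theorem}

\begin{proof}
The first assertion follows from (\ref{eq:model}), Proposition \ref{prop:connected} and Lemma \ref{lem:split}. These also show that the CW-complex $E(q,G_\infty)$ is $n$-connected for all $n$, hence contractible.
\end{proof}

\begin{remark}
For finite $d$, Theorem \ref{thm:discrete} guarantees non-zero reduced rational homology in $E(q,G_d)$, but the first degree in which it occurs tends to infinity with $d$. So for $q\ge 3$ the acyclicity hypothesis in Theorems \ref{thm:discrete} and \ref{thm:lie} cannot be restricted to a finite range of degrees depending only on $q$.
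\end{remark}

\subsection{The case $p=q=3$}

The hypothesis $p\nmid q$ cannot simply be dropped. Indeed, by \cite[Theorem 1.1]{GV}, if $G$ has class $3$, $\Gamma^3G$ has exponent $3$ and $E(3,G)$ is simply connected, then $G$ is $2$-Engel, and $G_d(3,\F_3)$ is not. To answer (Q1) we work over $\Z/9$, which leads to the operator $1-\tau_2$.

\begin{lemma}\label{lem:graphs}
Let $q=3$ and $\omega=1-\tau_2$. Then every finite simplicial complex $Y$ of dimension at most $1$ is $\omega$-split.
\end{lemma}

\begin{proof}
Write $e_i\wedge e_j=e_i\otimes e_j-e_j\otimes e_i$. The space $L_\omega(D_\sigma)$ is zero for a vertex, and is $(e_i\wedge e_j)\otimes D_\sigma$ for an edge $\sigma=\{i,j\}$. It suffices to show that the sum of these spaces meets $(D^0)^{\otimes3}$ trivially, for then there is a retraction vanishing on all of them.

Suppose that $\sum(e_i\wedge e_j)\otimes u_{ij}$ lies in $(D^0)^{\otimes3}$, where there is one term for each edge and $u_{ij}\in D_{\{i,j\}}$. Applying $\varepsilon$ to the third factor shows that $\varepsilon(u_{ij})=0$, so $u_{ij}=a_{ij}(e_j-e_i)$ for a scalar $a_{ij}$. Applying $\varepsilon$ to the first factor gives $\sum a_{ij}(e_j-e_i)\otimes(e_j-e_i)=0$. The coefficient of $e_i\otimes e_j$ here is $-a_{ij}$, so all the $a_{ij}$ vanish.
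\end{proof}

\begin{theorem}\label{thm:engel}
There is a finite $3$-group $H$ of class $3$ which is not $2$-Engel and for which $E(3,H)$ is simply connected.
\end{theorem}

\begin{proof}
Take $p=q=3$ and $\omega=1-\tau_2$. By Proposition \ref{prop:connected} and Lemma \ref{lem:graphs}, there is a finite $d$ for which $K_d(\omega)$ is simply connected. Let $H\le G_{2d}(3,\Z/9)$ consist of the elements whose superdiagonals in the factors $2j-1$ and $2j$ have the form
\[(a_j,b_j,c_j)\quad\text{and}\quad(b_j,a_j,-c_j),\qquad 1\le j\le d.\]
The coordinates $a_j,b_j,c_j$ define a surjective homomorphism $H\to(\Z/9)^{3d}$. In these coordinates the form of Lemma \ref{lem:commutator} becomes
\[s=\sum_j(a_j\otimes b_j-b_j\otimes a_j)\otimes c_j,\]
which is alternating in its first two variables. If $g,h\in H$ have images $x,y$, that lemma gives
\[[g,h,h]=s(x,y,y)-2s(y,x,y)+s(y,y,x)=3s(x,y,y).\]
This is non-zero when $a_1(x)=b_1(y)=c_1(y)=1$ and all other coordinates vanish. So $H$ has class $3$ and is not $2$-Engel.

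Let $\rho\colon H\to\F_3^{3d}$ be given by reducing the coordinates modulo $3$. The reduction of $s$ is the form $f\circ\omega$ that defines $K_d(\omega)$. Triple commutators in $H$ are multilinear, so $\langle g,h\rangle$ has class less than $3$ if and only if $[g,h,h]=[h,g,g]=1$. By the formula above this means $s(x,y,y)\equiv s(x,y,x)\equiv0\pmod3$, which says exactly that $\rho(g)$ and $\rho(h)$ span an $\omega$-isotropic subspace. The second part of Lemma \ref{lem:quotient} now gives $\pi_1(E(3,H))\cong\pi_1(K_d(\omega))=1$.
\end{proof}

\paragraph{Question.} The group $G_\infty$ of Theorem \ref{thm:examples} is nilpotent and is not finitely generated. For $q\ge3$, can $E(q,G)$ be contractible for a discrete group that is not nilpotent, or for a finitely generated group with $\Gamma^qG\ne1$?

\end{document}
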